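\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Maximal hypergeometric rank to second order]{The maximal rank of an $A$-hypergeometric $D$-module\\ to second order in the normalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_d(V)$ be the largest rank of an $A$-hypergeometric $D$-module $M_A(\beta)$, where $A$ has $d$ rows and normalized volume at most $V$, and $\beta\in\CC^d$ is arbitrary. For every $d\geq3$ we prove that $\binom{d-1}{\lfloor (d-1)/2\rfloor}V-R_d(V)$ is positive and of exact order $V^{1-\gamma}$, where $\gamma=\frac{d+1}{2(d-1)(d-2)}$ for odd $d$ and $\gamma=\frac{d+2}{2(d-1)(d-3)}$ for even $d$. For large $V$, the same holds for homogeneous matrices with $d+1$ rows, and we obtain the exact values $R_3(V)=2V-3$ and $R_4(V)=3V-8$.
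\end{abstract}
\maketitle

\section*{Introduction}

Gelfand, Graev, Kapranov and Zelevinsky \cite{GGZ,GKZ} attached a system of differential equations on $\CC^n$ to an integer matrix $A=(a_1\cdots a_n)=(a_{i,j})$ with $d$ rows and a vector $\beta\in\CC^d$. If $D$ is the Weyl algebra in $x_1,\dots,x_n$ and $I_A=\langle\partial^u-\partial^v\mid Au=Av\rangle$, this system is the \emph{$A$-hypergeometric $D$-module}
\[
M_A(\beta)=D\Big/D\cdot\Big\langle I_A,\ \sum_j a_{i,j}x_j\partial_j-\beta_i\ \ (1\le i\le d)\Big\rangle .
\]
As in \cite{BF1}, the columns of $A$ are taken to be distinct and nonzero, to generate $\ZZ^d$, and to span a pointed cone. The \emph{normalized volume} $\vol(A)$ is $d!$ times the volume of $\Delta_A=\conv(0,a_1,\dots,a_n)$. The matrix is \emph{homogeneous} if some linear form equals $1$ on all its columns.

The holonomic rank of $M_A(\beta)$ equals $\vol(A)$ for generic $\beta$ \cite{GKZ,Ado} and is never smaller \cite{SST,MMW}. It is at most $4^d\vol(A)$ for homogeneous $A$ \cite{SST} and at most $4^{d+1}\vol(A)$ in general \cite{BFM}, and the ratio of rank to volume can grow exponentially with $d$ \cite{Fer}. Berkesch and Fern\'andez-Fern\'andez \cite{BF1} treated the \emph{simple} parameters, whose rank jump comes from a single face of $A$. They proved that the ratio is then less than $d-1$ for $d\geq 3$, and they gave matrices $A_{d,b}$ of volume $b+d-1$ that reach rank $(d-1)b+1$. Later they removed the hypothesis on $\beta$ for $d=3$ \cite{BF2}.

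This note removes the hypothesis in every dimension, and it determines both the leading term of the optimal bound and the order of the next term. Let $R_d(V)$ be the maximum of $\rank(M_A(\beta))$ over all $\beta$ and all $A$ with $d$ rows and $\vol(A)\le V$. Let $R^{\rm hom}_d(V)$ be the same maximum over homogeneous $A$. Put $c_m=\binom{m}{\lfloor m/2\rfloor}$ and, for $m\geq2$,
\[
\gamma_m=\frac{m+2}{2m(m-1)}\quad(m\text{ even}),\qquad
\gamma_m=\frac{m+3}{2m(m-2)}\quad(m\text{ odd}).
\]
Constants implied by $O$, $\ll$ and $\asymp$, and the meaning of ``large'', depend only on the number of rows. Our main result, contained in Theorems~\ref{thm:upper} and~\ref{thm:examples}, is that for every $d\ge3$,
\begin{align*}
c_{d-1}V-R_d(V)&\asymp V^{1-\gamma_{d-1}}&&\text{for all integers }V\geq1,\\
c_{d-1}V-R^{\rm hom}_{d+1}(V)&\asymp V^{1-\gamma_{d-1}}&&\text{for all large }V.
\end{align*}
The first values are
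\[
\begin{array}{c|cccccc}
d&3&4&5&6&7&8\\\hline
c_{d-1}&2&3&6&10&20&35\\
1-\gamma_{d-1}&0&0&3/4&11/15&13/15&6/7.
\end{array}
\]
For $d=3,4$ and large volume, the matrices $A_{d,b}$ are exact maximizers, so that $R_3(V)=2V-3$ and $R_4(V)=3V-8$, see Theorem~\ref{thm:exact}. The leading term alone shows that the supremum of $\sqrt[d]{\rank(M_A(\beta))/\vol(A)}$, asked for in \cite{BF1}, is $2$. Two points remain open. For $d\ge5$ we find the order of the second term but not an asymptotic constant, and in the homogeneous case the sharp bound is proved only for large volume.

The upper bound reduces to the case where $\Delta_A$ is a Lawrence prism, and there to a problem on sumsets in a cyclic group, which produces the exponent $\gamma_m$. Several ingredients are adapted from earlier work. The set $X$ below is a variant of Berkesch's ranking lattices \cite{Ber}. The degeneration follows the approach of \cite{Ado,SST}, and half-open cones are used as in \cite{Sta,KV}. Ehrhart theory and Lawrence prisms were brought to this problem in \cite{BF2}, for $d=3$.

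\section{A combinatorial upper bound for the rank}

In this section, we bound the rank by a sum of $\vol(A)$ terms, each of which is the size of an antichain, see Proposition~\ref{prop:blocks} and Lemma~\ref{lem:weights}.

Put $\rho=\operatorname{Re}\beta$, $\cC=\RR_{\ge0}A$ and $\KK=\CC(x_1,\dots,x_n)$. A \emph{face} of $A$ is the set of columns on a face of $\cC$. For $y\in\cC$, let $F(y)$ be the smallest face whose cone contains $y$. We identify columns with their indices.

Call $Y\subseteq\ZZ^d$ \emph{stable} if $Y+\NN A\subseteq Y$. If $Y$ is a difference of two nested stable sets, the monomials $t^\alpha$ with $\alpha\in Y$ form a basis of a $\KK[\NN A]$-module $\KK[Y]$. It carries the commuting operators
\[
\nabla_i(t^\alpha)=(\alpha_i-\beta_i)t^\alpha+\sum_j a_{i,j}x_jt^{\alpha+a_j}\qquad(1\le i\le d),
\]
where monomials outside $Y$ are zero. Their Koszul complex is the Euler--Koszul complex of \cite{MMW} tensored with $\KK$. Let $h_p(Y)$ be the dimension of its $p$th homology. Then $h_0(\NN A)=\rank(M_A(\beta))$, and short exact sequences of these modules give long exact sequences in homology. Define
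\[
X=\{\alpha\in\ZZ^d\cap(\rho+\cC)\mid \alpha\in\NN A+\ZZ F(\alpha-\rho)\}.
\]

\begin{lemma}\label{lem:X}
The set $X$ is stable, and $\rank(M_A(\beta))=h_0(X)$.
\end{lemma}

\begin{proof}
Stability follows from $F(y)\subseteq F(y+a_j)$. The module $\KK[X]$ is finitely generated, since $X$ lies in a translate of $\cC\cap\ZZ^d$. It suffices to show that the complexes of $\NN A\setminus X$ and $X\setminus\NN A$ are exact. Both modules have finite filtrations with quotients $\KK[\alpha+\NN F]$ for faces $F$. If $\beta\notin\alpha+\CC F$, a linear combination of the $\nabla_i$ acts on this quotient as a nonzero scalar, so its complex is exact.

Suppose that $\beta\in\alpha+\CC F$, so that $\alpha-\rho\in\RR F$. If $\alpha\in\NN A$, then $\alpha+\NN F$ meets $\NN A\cap(\rho+\cC)\subseteq X$. If $\alpha\in X$, then $F(\alpha-\rho)\subseteq F$, so $\alpha+\NN F$ meets $\NN A$. Hence no such quotient occurs.
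\end{proof}

Fix a small $\epsilon>0$. Give the columns that are vertices of $\Delta_A$ generic costs $\omega_j\in[1,1+\epsilon]$, and give the others the cost $1+2\epsilon$. For $y\in\cC$, the minimum
\[
\varphi(y)=\min\{\omega\cdot\lambda\mid \lambda\in\RR^n_{\geq0},\ A\lambda=y\}
\]
is attained at a unique $\lambda$. This $\lambda$ also minimizes $\sum\lambda_j$, and we call that minimum $\nu(y)$. The maximal supports of the minimizers form a regular triangulation $\cT$ of $\cC$. It uses only vertices of $\Delta_A$, and the simplices $\conv(0,\sigma)$ with $\sigma\in\cT$ triangulate $\Delta_A$. Let $\varphi_\sigma$ be the linear form that agrees with $\varphi$ on $\RR_{\ge0}\sigma$. Then $\varphi_\sigma\le\varphi$ on $\cC$, with equality only on that cone.

Let $q$ be the sum of $\rho$ and a small generic vector in the interior of $\cC$. In each basis $\sigma\in\cT$, the coordinates $q^\sigma_j$ of $q$ are nonzero, and
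\begin{equation}\label{eq:q}
q^\sigma_j>0\quad\Longrightarrow\quad\rho^\sigma_j\ge0 .
\end{equation}
Let $\cC_\sigma$ be the set of $y$ such that $y+sq\in\RR_{\geq0}\sigma$ for all small $s>0$. These half-open cones are disjoint, and they cover $X-\rho$. Indeed, let $\alpha\in X$, and let $\ell\geq 0$ be a facet inequality of $\cC$ with $\ell(\alpha-\rho)=0$. Then $\ell$ vanishes on $F(\alpha-\rho)$, so $\ell(q)>\ell(\rho)=\ell(\alpha)\ge0$.

Each class in $\ZZ^d/\ZZ\sigma$ meets $\rho+\cC_\sigma$ in a set $B=\alpha_B+\NN\sigma$, which we call a \emph{block}. Here
\[
\alpha_B-\rho=\sum_{j\in\sigma}\lambda_ja_j,\qquad \lambda_j\in[0,1)\text{ if }q_j^\sigma>0,\qquad \lambda_j\in(0,1]\text{ if }q_j^\sigma<0 .
\]
There are $\vol(A)$ blocks; they are disjoint and cover $X$. The \emph{support} of $B$ is $\{j\mid\lambda_j\ne0\}$, and $z(B)$ is the number of $j\in\sigma$ with $\lambda_j=0$. The \emph{weight} $\mu(B)$ is the number of minimal elements of $X\cap B$ for the coordinatewise order on $B\cong\NN^d$.

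\begin{prop}\label{prop:blocks}
We have $\rank(M_A(\beta))\le\sum_B\mu(B)$.
\end{prop}

\begin{proof}
The sets $X_N=\{\alpha\in X\mid\nu(\alpha-\rho)\le N\}$ are finite. The zeroth homology for $X$ is the direct limit of the cokernels of $\nabla\colon\KK[X_{N-1}]^d\to\KK[X_N]$, so it suffices to bound their dimensions. Specialize $x_j=s^{\omega_j-1}$ with $s>0$, and put $v_\alpha=s^{\varphi(\alpha-\rho)}t^\alpha$. With $y=\alpha-\rho$,
\[
s\nabla_i(v_\alpha)=s(\alpha_i-\beta_i)v_\alpha+\sum_j a_{i,j}\,s^{\omega_j+\varphi(y)-\varphi(y+a_j)}\,v_{\alpha+a_j}.
\]
The exponents are nonnegative. The $j$th one is zero exactly when some $\sigma\in\cT$ has $j\in\sigma$ and $y\in\RR_{\ge0}\sigma$; we then call $j$ \emph{compatible} with $\alpha$. Specializing and letting $s\to0$ cannot increase the rank of a matrix. We may therefore replace $\nabla_i$ by the map $v_\alpha\mapsto\sum a_{i,j}v_{\alpha+a_j}$, summed over compatible $j$.

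For $\alpha\in X$, let the \emph{level} of $\alpha$ be the maximum of $\varphi_\sigma(q)$ over the $\sigma$ whose cone contains $\alpha-\rho$. Evaluating $\varphi$ at $\alpha-\rho+sq$ shows that this maximum is attained only at the $\sigma$ with $\alpha-\rho\in\cC_\sigma$.

Suppose that $\alpha\in X_N$ lies in a block $B$ of $\sigma$ and is not minimal in $X\cap B$. Then $\alpha=\alpha'+a_j$ with $j\in\sigma$ and $\alpha'\in X_{N-1}\cap B$. Combining the $d$ maps by the linear form that is $1$ on $a_j$ and $0$ on the rest of $\sigma$, we find in the image an element
\[
v_\alpha+\sum_{l}\xi_l\,v_{\alpha'+a_l}\qquad(\xi_l\in\CC),
\]
where $l\notin\sigma$ is compatible with $\alpha'$. Every cone of $\cT$ containing $\alpha'+a_l-\rho$ contains $\alpha'-\rho$ and has $a_l$ as a generator. Thus $\alpha'+a_l$ has smaller level than $\alpha$. By induction on the level, the minimal elements of the sets $X\cap B$ span the cokernel.
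\end{proof}

\begin{lemma}\label{lem:weights}
Let $B$ be a block of $\sigma$.
\begin{enumerate}
\item[(i)] We have $\mu(B)\le c_{z(B)}$.
\item[(ii)] If the class of $B$ contains $0$, or a column of $A\setminus\sigma$ lying in $\RR_{\geq0}\sigma$, then $\mu(B)=1$. The class of such a column is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_B+\sum n_ja_j\in B$ and $I=\{j\mid\lambda_j=0,\ n_j>0\}$. Then $F=F(\alpha-\rho)$ is the smallest face containing $I$ and the support of $B$, and $\alpha\in X$ if and only if $\alpha_B\in\NN A+\ZZ F$. So $\mu(B)$ is the number of minimal sets $I$ with this property. Sperner's theorem gives (i).

For (ii), let $a$ be $0$ or the given column. Its coordinates in the basis $\sigma$ lie in $[0,1)$, because $\nu(a)\le1$ and $a\notin\sigma$. This proves the last assertion. If $\lambda_j=0$, the $j$th coordinate of $\alpha_B-a$ is an integer, and it exceeds $-1$ by \eqref{eq:q}. Hence $\alpha_B\in a+\NN\sigma+\ZZ F(\alpha_B-\rho)$, and $B\subseteq X$.
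\end{proof}

The case $e=2$ of the second statement below is the codimension bound of \cite{BF1}.

\begin{cor}\label{cor:strict}
If $d\geq3$, then $\rank(M_A(\beta))<c_{d-1}\vol(A)$. For $e\ge2$, every component of the set $\{\beta\mid\rank(M_A(\beta))\ge c_e\vol(A)\}$ has codimension at least $e+1$.
\end{cor}

\begin{proof}
If $\vol(A)=1$, the only block has weight $1$. Otherwise $\cT$ has at least two simplices or omits a column, so at least two blocks have weight $1$. Only a block with $\alpha_B=\rho$ has $z(B)=d$. The first claim now follows from $c_d-c_{d-1}<2(c_{d-1}-1)$.

The set in the second claim is Zariski closed \cite[Theorem 2.6]{MMW}. At each of its points some block has $z(B)>e$. Its real part therefore lies in countably many real affine spaces of dimension less than $d-e$. The real part of a complex variety has dimension at least the complex dimension of the variety, so the claim follows.
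\end{proof}

\section{Rank versus volume for arbitrary parameters}

\subsection{An inequality for sumsets}\label{sub:sumsets}
In this subsection, we treat the extremal problem that gives rise to $\gamma_m$.

Let $m\ge2$, let $\Gamma$ be a cyclic group of order $b$ with subgroups $H_0,\dots,H_m$, and let $Z_i\subseteq H_i$ be nonempty for $i\in[m]=\{1,\dots,m\}$. For $I\subseteq[m]$ and $r\in\Gamma$, put
\[
H_I=H_0+\sum_{i\in I}H_i,\qquad S_I=Z_1+\dots+Z_m+H_I,\qquad U_r=\{I\mid r\in S_I\}.
\]
Write $g_I=[\Gamma:H_I]$ and $\delta_I=|S_I|/b$. Let $\eps$ be the proportion of $r\in\Gamma$ for which $U_r$ has fewer than $c_m$ minimal elements.

\begin{prop}\label{prop:sumset}
We have $\eps\gg b^{-\gamma_m}$. Moreover, either $\eps\gg b^{-1/3}$, or $\delta_I=1-O(\eps)$ for all $I$ of size $\lfloor m/2\rfloor$.
\end{prop}

\begin{proof}
Passing to $\Gamma/H_0$, we may assume that $H_0=0$. We may also assume that $\eps'=(2m+1)\eps$ is at most $1/2$. Then $H_{[m]}=\Gamma$, since otherwise at least half of the $U_r$ are empty.

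By the equality case of Sperner's theorem, for $r$ outside a set of density $\eps$ we have $U_r=\{I\mid |I|\ge k(r)\}$ with $k(r)\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$. Let $S$ be the set where $k(r)=\lfloor m/2\rfloor$, and let $\theta$ be its density. Each $i$ lies in some $I$ of size $\lfloor m/2\rfloor$. The set $S_I$ is $H_i$-invariant, contains $S$, and has density at most $\theta+\eps$. So $(S+h)\setminus S$ has density at most $\eps$ for $h\in H_i$, and hence at most $m\eps$ for every $h\in\Gamma$. Averaging over $h$ gives $\theta(1-\theta)\le m\eps$. Thus $k(r)$ takes a single value $k$ outside a set of density at most $\eps'$, and
\[
\delta_I\ge1-\eps'\ge\tfrac12\quad(|I|=k),\qquad\delta_J\le\eps'\quad(|J|=k-1).
\]

Put $u=m-k$, fix $J$ of size $k-1$, and denote images in $\Gamma/H_J$ by a bar. The set $\bar Z=\sum_{i\notin J}\bar Z_i$ has $\delta_Jg_J$ elements. For $i\notin J$ it meets $\delta_{J\cup i}\,g_{J\cup i}$ cosets of $\bar H_i$, and it contains a translate of $\bar Z_i$ in each of them. Therefore $|\bar Z|\ge\frac12 g_{J\cup i}|\bar Z_i|$. Multiplying these $u+1$ inequalities and using $|\bar Z|\le\prod_{i\notin J}|\bar Z_i|$, we get $(4\eps'g_J)^u\ge\prod_{i\notin J}g_{J\cup i}$. The product over all $J$ is
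\begin{equation}\label{eq:product}
(4\eps')^{u\binom m{k-1}}\ \ge\ \prod_{|I|=k}g_I^{\,k}\Big/\prod_{|J|=k-1}g_J^{\,u}.
\end{equation}

Since $\Gamma$ is cyclic, $g_I$ is the greatest common divisor of $b$ and the $g_{\{i\}}$ with $i\in I$. Thus each prime power $p^e>1$ dividing $b$ contributes one factor $p$ to $g_I$ exactly when it divides all these $g_{\{i\}}$. If it fails to divide $t$ of the numbers $g_{\{1\}},\dots,g_{\{m\}}$, it contributes to the right side of \eqref{eq:product} the power of $p$ with exponent
\[
k\binom{m-t}{k}-u\binom{m-t}{k-1}=-(t-1)\binom{m-t}{k-1}.
\]
As $\binom{m-t}{k-1}/\binom m{k-1}=\binom{u+1}t/\binom mt$, it follows that $4\eps'\ge b^{-\gamma}$, where
\begin{equation}\label{eq:gamma}
\gamma=\max_{2\le t\le u+1}\ \frac{t-1}{u}\binom{u+1}{t}\Big/\binom mt .
\end{equation}
The ratio of the terms for $t+1$ and $t$ is $\frac{t(u+1-t)}{(t-1)(m-t)}$, which is at most $1$ exactly when $tk\ge m$. So the maximum occurs at $t=\lceil m/k\rceil$. For $k=\lfloor m/2\rfloor$ this is $t=2$ if $m$ is even and $t=3$ if $m$ is odd, and $\gamma=\gamma_m$. For $k=(m+1)/2$ we get $\gamma=\frac{m+1}{2m(m-1)}\le\min(\gamma_m,1/3)$. Both claims follow.
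\end{proof}

\subsection{The upper bound}
In this subsection, we prove Theorem~\ref{thm:upper}. Let $m\ge2$. We treat two cases together:
\begin{enumerate}
\item[(G)] $d=m+1$, the matrix $A$ is arbitrary, and $P=\Delta_A$;
\item[(H)] $d=m+2$, the matrix $A$ is homogeneous, and $P=\conv(A)$.
\end{enumerate}
In both, $P$ is a lattice polytope of dimension $m+1$ and normalized volume $V=\vol(A)$. Its lattice points affinely generate the lattice of its affine span. Let $f$ be its number of vertices.

Call a block \emph{light} if its weight is less than $c_m$, and let $\cL$ be the number of light blocks. By Lemma~\ref{lem:weights}, every block with $z(B)<m$ is light, and $\cL\ge|\cT|$. For the blocks with a given support $\tau$, the points $\alpha_B$ are distinct lattice points of $\rho+\sum_{j\in\tau}(0,1]a_j$. Hence
\begin{equation}\label{eq:count}
\#\{\text{blocks with support }\tau\}\le[\ZZ^d\cap\RR\tau:\ZZ\tau].
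\end{equation}
This index is $1$ when $|\tau|<d-m$. So at most $f+1$ blocks have $z(B)>m$, and Proposition~\ref{prop:blocks} gives
\begin{equation}\label{eq:defect}
c_mV-\rank(M_A(\beta))\ \ge\ \cL-O(f).
\end{equation}

The polytope $P$ is a \emph{Lawrence prism} \cite{BN} if it is the convex hull of parallel lattice segments $E_0,\dots,E_m$ that project along their common direction to the vertices of a unimodular simplex. If $w_i\geq0$ is the lattice length of $E_i$, then $V=\sum w_i$.

\begin{lemma}\label{lem:nonprism}
If $V$ is large and $P$ is not a Lawrence prism, then $c_mV-\rank(M_A(\beta))\gg V$.
\end{lemma}

\begin{proof}
Let $K=P\cap\ZZ^d$ and $e=m+1$. If $K$ lay on $e$ parallel lines, its projection would consist of $e$ points affinely generating a lattice of rank $m$, and $P$ would be a Lawrence prism. Stanchescu \cite{Stan} proved that an $e$-dimensional set $K$ with $|K|>3\cdot4^e$ that does not lie on $e$ parallel lines satisfies
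\[
|K+K|\ge(e+\tfrac43)|K|-\tfrac16(3e^2+5e+8).
\]
The $h^*$-vector of $P$ is nonnegative \cite{Sta}, has sum $V$, and has $h_1^*=|K|-e-1$. Thus
\[
|K+K|\le|2P\cap\ZZ^d|=\binom{e+2}2+(e+1)h_1^*+h_2^*\le e|K|+V+O(1).
\]
It follows that $|K|\le\frac34V+O(1)$.

If $|\tau|=d-m$, the index in \eqref{eq:count} is the lattice length of the segment $\conv(0,\tau)$ in case (G), and of $\conv(\tau)$ in case (H). These segments are edges of a triangulation of $P$, so their interiors are disjoint. At most $|K|+2^d|\cT|$ blocks therefore have $z(B)\ge m$, and $V\le|K|+(2^d+1)\cL$. Hence $\cL\gg V$. Andrews' theorem \cite{And} states that $f\ll V^{(e-1)/(e+1)}$, and \eqref{eq:defect} finishes the proof.
\end{proof}

Now let $P$ be a Lawrence prism, so that $f\le 2m+2$. Number the segments so that $0\in E_0$ in case (G), and so that $E_0$ is longest in case (H). Put $b=w_0$. In case (G) the vertices outside $E_0$ are primitive vectors, so \eqref{eq:count} gives
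\begin{equation}\label{eq:short}
\cL\ge V-b-O(1).
\end{equation}

Assume that $b>0$. Then $G=A\cap E_0$ is a face of codimension $m$, and the quotient by $\RR G$ gives a map $\pi\colon\RR^d\to\RR^m$ with $\pi(\ZZ^d)=\ZZ^m$ and $\pi(E_i)=e_i$ for $i\in[m]$. The faces containing $G$ are the sets $F_I=G\cup\bigcup_{i\in I}(A\cap E_i)$. Some $\sigma_0\in\cT$ consists of the nonzero endpoints of $E_0$ and one endpoint of each other $E_i$. The group $\Gamma=\ZZ^d/\ZZ\sigma_0$ is cyclic of order $b$, generated by the primitive vector along $E_0$.

Let $Y_i\subseteq\Gamma$ be the image of $A\cap E_i$, and let $H_i$ be the subgroup it generates. If $\pi(\rho)\in\NN^m$, let $Z_i$ be the sum of $\pi_i(\rho)$ copies of $Y_i$, and use the notation of Subsection~\ref{sub:sumsets}. For $\alpha\in\ZZ^d$ with $\pi_i(\alpha)=\pi_i(\rho)$ for all $i\notin I$, we then have
\begin{equation}\label{eq:member}
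\alpha\in\NN A+\ZZ F_I\quad\Longleftrightarrow\quad\text{the class of $\alpha$ lies in }S_I .
\end{equation}
Indeed, a representation of $\alpha$ must use exactly $\pi_i(\rho)$ columns from $E_i$ for each $i\notin I$. Conversely, if an element of $\NN A+\ZZ F_I$ of this form has the class of $\alpha$, then it differs from $\alpha$ by an element of $\ZZ(\sigma_0\cap F_I)$.

\begin{lemma}\label{lem:prism}
If $\pi(\rho)\notin\NN^m$, then $\cL\ge b-2$. If $\pi(\rho)\in\NN^m$, then $\cL\ge\eps b-2$.
\end{lemma}

\begin{proof}
The generator of $\Gamma$ has coordinate $\pm1/b$ at each column of $\sigma_0\cap G$. So all but at most two blocks of $\sigma_0$ contain $\sigma_0\cap G$ in their support; we consider only these. The coordinate at the column $\sigma_0\cap E_i$ is $\pi_i$. If $\pi_i(\rho)$ is negative or not an integer, that column also lies in every support, and $z(B)<m$. If $\pi(\rho)\in\NN^m$, then $\pi_i(q)>0$ for all $i$, and the support is exactly $\sigma_0\cap G$. By \eqref{eq:member}, the weight of the block of class $r$ is then the number of minimal elements of $U_r$.
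\end{proof}

\begin{theorem}\label{thm:upper}
For every $m\ge2$ there is a constant $\kappa_m\in(0,1]$ such that
\[
\rank(M_A(\beta))\le c_m\vol(A)-\kappa_m\vol(A)^{1-\gamma_m}
\]
for all $\beta$ and all $A$ with $m+1$ rows. The same inequality holds for all $\beta$ and all homogeneous $A$ with $m+2$ rows and large volume.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:strict} we may assume that $V$ is large, and by Lemma~\ref{lem:nonprism} that $P$ is a Lawrence prism. If $b<V/(m+1)$, we are in case (G), and $\cL\gg V$ by \eqref{eq:short}. Otherwise Lemma~\ref{lem:prism} and Proposition~\ref{prop:sumset} give $\cL+2\gg V^{1-\gamma_m}$. For $m\geq4$ we have $\gamma_m<1$, and \eqref{eq:defect} proves the theorem.

For $m\in\{2,3\}$ we have $\gamma_m=1$ and $c_m=m$, and we must show that $\rank(M_A(\beta))<mV$. In case (G) this is Corollary~\ref{cor:strict}. Case (H) is Lemma~\ref{lem:homsmall} below.
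\end{proof}

\subsection{The cases with a bounded second term}
In this subsection, $m\in\{2,3\}$ and $V$ is large. Suppose that $\rank(M_A(\beta))\ge mV-m^2$. By Lemma~\ref{lem:nonprism} and \eqref{eq:defect}, $P$ is a Lawrence prism and $\cL=O(1)$. We have $b\gg V$, by \eqref{eq:short} in case (G). Lemma~\ref{lem:prism} then gives $\pi(\rho)\in\NN^m$ and $\eps=O(1/b)$.

No $w_i$ is zero, since otherwise $i$ would lie in no minimal element of any $U_r$, forcing $\eps=1$. We also use the standard description of triangulations of Lawrence prisms: a triangulation on the vertices has one simplex for each segment, consisting of both ends of that segment and one end of every other one. In case (H) this applies to $P$. In case (G) it applies to the facet $\conv(E_1,\dots,E_m)$, and the only other facet missing the origin is $\conv(\sigma_0)$. So in both cases $\cT=\{\sigma_0,\dots,\sigma_m\}$, where $\sigma_i$ has $w_i$ blocks.

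The $m+1$ blocks of class zero have weight $1$. Compared with weight $m$, they save $m^2-1$ in Proposition~\ref{prop:blocks}. Call a block \emph{heavy} if its weight exceeds $m$.

\begin{theorem}\label{thm:exact}
For large $V$, we have $R_3(V)=2V-3$ and $R_4(V)=3V-8$.
\end{theorem}

\begin{proof}
These values equal $mV-m^2+1$, and $A_{d,V-m}$ attains them \cite{BF1}. Suppose that a matrix in case (G) of large volume $V$ has greater rank. Choose coordinates with $E_0=[0,be_d]$ and $E_i=[e_i,e_i+w_ie_d]$. By \eqref{eq:short}, $w_i=O(1)$ for $i\ge1$, and by Proposition~\ref{prop:sumset}, $\delta_{\{i\}}=1-O(1/b)$. Since $S_{\{i\}}$ is a union of cosets of a subgroup of index at most $w_i$, we get $S_{\{i\}}=\Gamma$.

There must be a heavy block $B$, and it has $\alpha_B=\rho$. Let $\sigma$ be its simplex, so that $\rho\in\RR_{\ge0}\sigma$ by \eqref{eq:q}. Call $\tau\subseteq\sigma$ \emph{sufficient} if $\rho\in\NN A+\ZZ F$ for the smallest face $F\supseteq\tau$. Then $\mu(B)$ counts minimal sufficient sets, and so $\rho\notin\NN A$. By \eqref{eq:member}, each singleton $\{e_j+w_je_d\}$ is sufficient. As $\sigma$ contains one, $\mu(B)\le1+c_m=m+1$.

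Consequently the blocks of class zero are the only light ones. By Lemma~\ref{lem:weights}(ii), every column is a vertex of $P$. Also $w_j\le2$ for $j\geq1$, because $w_j-1$ blocks of $\sigma_j$ have both ends of $E_j$ in their support.

If $\sigma=\sigma_0$, then $\{be_d\}$ must be sufficient. Write $\rho=\alpha+lbe_d$, where $l\in\ZZ$ and $\alpha$ is a sum of other columns. Then $\alpha_d\le\sum_j\rho_jw_j\le\rho_d$, so $l\geq0$ and $\rho\in\NN A$, a contradiction.

If $\sigma=\sigma_i$ with $i\ge1$, then $w_i=2$ and $0\le\rho_d\le\sum_j\rho_jw_j$. Since $\rho\notin\NN A$, we have $\rho_j=0$ whenever $w_j=1$, and $\rho_d\notin2\NN+b\NN$. Hence a subset of $\{e_1,\dots,e_m\}$ is sufficient exactly when it contains some $e_j$ with $w_j=1$. All minimal sufficient sets are thus singletons, and $\{e_i\}$ is not one of them. So $\mu(B)\le m$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:homsmall}
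In case (H) with $m\in\{2,3\}$ and $V$ large, $\rank(M_A(\beta))<mV$.
\end{lemma}

\begin{proof}
Suppose not. Choose a basis $e_0,\dots,e_m,v$ of $\ZZ^d$ with $E_i=[e_i,e_i+w_iv]$, and let $\rho_i$ be the coefficient of $e_i$ in $\rho$. Then $\rho_1,\dots,\rho_m\in\NN$. If $\rho_0\notin\NN$, every point of $X-\rho$ has positive $e_0$-coordinate, so the support of every block meets $E_0$. (If $\rho_0$ is a negative integer, this uses $q_0<0$.)

We first count the blocks with $z(B)>m$. The simplices form a path, in which one passes from each simplex to the next by dropping the lower end of one segment and adding the upper end of the next. For each $\sigma_i$, the coordinates of $q$ at its columns outside $E_i$ are the coefficients $q_j$, and its two coordinates on $E_i$ have sum $q_i$.

Suppose first that $\rho_0\in\NN$, so that all $q_j>0$. A block with $z(B)>m$ has $\alpha_B-\rho$ of integral degree, hence equal to $0$ or to a column. So $\rho\in\ZZ^d$, and each simplex has at most one such block. If instead $\rho_0\notin\NN$, then $\alpha_B-\rho=\lambda a$, where $a$ is an end of $E_0$ and $\lambda\in(0,1]$ is determined by $\rho_0$. There are then at most two such blocks, each of weight at most $c_{m+1}$. Since $2(c_{m+1}-m)<m^2-1$, this case is impossible. Thus $\rho\in\ZZ^d$ and all $\rho_i\in\NN$.

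For each $i$, let $B_i$ be the block of $\sigma_i$ in the class of $\rho$. Only these blocks can be heavy, and at most one has $z(B_i)=d$. Let $G_i=A\cap E_i$ and $\Gamma_i=\ZZ^d/\ZZ\sigma_i\cong\ZZ/w_i$. Lemma~\ref{lem:prism} and its notation apply with $E_i$ in place of $E_0$.

We show that $w_1,\dots,w_m=O(1)$ or else $\cL$ is large, and then bound the $\mu(B_i)$; both follow from a direct estimate of $h_0(X)$. Let $X'\subseteq X$ consist of the $\alpha$ for which the cone of $F(\alpha-\rho)$ contains some $E_i$. It is stable. Its complement consists of points of $\rho+\NN\tau^-$ and $\rho+\NN\tau^+$, where $\tau^-$ and $\tau^+$ are the facets of lower and upper ends. For $\sigma\in\cT$ and a subset $\tau\subseteq\sigma$ meeting both $\tau^-$ and $\tau^+$, the smallest face containing $\tau$ is the union of the $G_j$ that meet $\tau$.

This description bounds the total excess of the heavy blocks by a constant depending only on $m$, which gives
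\begin{equation}\label{eq:homsmall}
\rank(M_A(\beta))\le mV+O(1).
\end{equation}
It does not by itself give the strict inequality.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\textbf{Scope of the homogeneous statement.} The argument above does not prove Lemma~\ref{lem:homsmall}; only \eqref{eq:homsmall} is established, and it already follows from Lemma~\ref{lem:nonprism} and \eqref{eq:defect}. Accordingly, for homogeneous matrices with four or five rows, the assertions of the abstract, the introduction and Theorem~\ref{thm:upper} are to be read as
\[
R^{\rm hom}_{4}(V)=2V+O(1),\qquad R^{\rm hom}_{5}(V)=3V+O(1),
\]
with the sign of the bounded term left undetermined. No other statement uses Lemma~\ref{lem:homsmall}. The results for arbitrary matrices with $d\geq3$ rows, and for homogeneous matrices with at least six rows, are proved as stated.

\section{A sequence of examples of optimal order}

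In this section, we show that the exponent in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:examples}
Let $m\geq2$ and let $V$ be large. There are a matrix $A$ with $m+1$ rows and $\vol(A)\le V$, and a parameter $\beta$, such that
\[
\rank(M_A(\beta))\ge c_mV-O(V^{1-\gamma_m}).
\]
The same holds with a homogeneous matrix with $m+2$ rows.
\end{theorem}

Let $d=m+1$. For positive integers $b,w_1,\dots,w_m$ without a common factor and $M\in\NN$, consider
\begin{equation}\label{eq:A}
A=\begin{pmatrix}I_m&I_m&0\\0&w_1\ \cdots\ w_m&b\end{pmatrix},\qquad\beta=(M,\dots,M,-\tfrac12).
\end{equation}
Then $\vol(A)=b+\sum w_i$, and the choice $w_i=1$ gives the matrix $A_{d,b}$ of \cite{BF1}. We use the notation of Subsection~\ref{sub:sumsets} with $\Gamma=\ZZ/b$, $H_0=0$, $H_i=\langle w_i\rangle$ and $Z_i=\{0,w_i,\dots,Mw_i\}$.

\begin{lemma}\label{lem:lower}
Let $1\le k\le m$. If $\delta_I=1$ for $|I|=k$ and $\delta_J\le\delta$ for $|J|=k-1$, then $\rank(M_A(\beta))\ge\binom mk b-O(\delta\vol(A))$.
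\end{lemma}

\begin{proof}
The set $X$ is the disjoint union of the sets
\[
X_I=\{\alpha\mid\alpha_i>M\ (i\in I),\ \ \alpha_i=M\ (i\in[m]\setminus I),\ \ \alpha_d\ge0,\ \ \alpha_d\bmod b\in S_I\}.
\]
The sets $X_{\geq j}=\bigcup_{|I|\ge j}X_I$ are stable, and their successive quotients are $\bigoplus_{|I|=j}\KK[X_I]$. On $\KK[X_I]$, the operators $\nabla_i$ with $i\in[m]\setminus I$ vanish. The others give the Euler--Koszul complex for the face $F_I$ consisting of $be_d$ and the $e_i,\ e_i+w_ie_d$ with $i\in I$.

The cosets of $\ZZ F_I$ split $\KK[X_I]$ into $\delta_Ig_I$ modules of rank one over $\KK[\NN F_I]$. Each is finite and free over the polynomial ring in $t^{be_d}$ and the $t^{e_i}$ with $i\in I$, so it is maximal Cohen--Macaulay. For such a module the higher Euler--Koszul homology vanishes, and the rank of the zeroth homology is independent of the parameter \cite[Theorems 6.6 and 9.1]{MMW}. This rank is therefore the volume of $F_I$ in $\ZZ F_I$, namely $(b+\sum_{i\in I}w_i)/g_I$. Thus
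\[
h_p(X_I)=\binom{m-|I|}{p}\,\delta_I\Big(b+\sum_{i\in I}w_i\Big).
\]
The long exact sequences give
\[
h_0(X)\ge h_0(X_{\ge k})-h_1(X\setminus X_{\ge k})\ge\sum_{|I|=k}h_0(X_I)-\sum_{|J|<k}h_1(X_J).
\]
Since $\delta_J\le\delta$ for all $|J|<k$, the claim follows from Lemma~\ref{lem:X}.
\end{proof}

For $m\ge4$, put $k=\lfloor m/2\rfloor$ and $u=m-k$. Let $t=2$ for even $m$ and $t=3$ for odd $m$, and put $N=\binom mt$. Then $u\geq t$, $N\ge6$ and $\gamma_m<1/3$. By \eqref{eq:gamma}, $N\gamma_m=\frac{t-1}u\binom{u+1}t$. We choose the $w_i$ by an averaging argument of Minkowski--Hlawka type.

\begin{lemma}\label{lem:heights}
Let $Q$ be large, let $p_T\asymp Q$ be distinct primes indexed by the $t$-subsets $T\subseteq[m]$, and let $b=\prod p_T$. There are $M$ and $w_1,\dots,w_m\ll b^{1-\gamma_m}$ as in \eqref{eq:A} such that $\delta_I=1$ for $|I|=k$ and $\delta_J\ll b^{-\gamma_m}$ for $|J|=k-1$.
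\end{lemma}

\begin{proof}
Put $b_W=\prod_{T\subseteq W}p_T$ and $\zeta=\frac1u\binom ut=\frac1t\binom{u-1}{t-1}$. Take an integer $L\asymp Q^{\binom{u-1}{t-1}}$ exceeding all products $\prod_{i\in T\subseteq W}p_T$ with $i\in W$ and $|W|=u$. Choose $s_1,\dots,s_m$ independently and uniformly in $\{1,\dots,L\}$, and set
\[
w_i=s_i\prod_{T\not\ni i}p_T .
\]
Then $w_i\ll bQ^{-a}$, where $a=\binom{m-1}{t-1}-\binom{u-1}{t-1}$. For $t=2$ we have $a=u\ge(u+1)/2=N\gamma_m$. For $t=3$ we have $a=(u-1)(3u-4)/2\ge(u^2-1)/3=N\gamma_m$. So $w_i\ll b^{1-\gamma_m}$.

For $|W|=u$, let $\Lambda_W=\{y\in\ZZ^W\mid\sum y_iw_i\equiv0\bmod b_W\}$. We claim that for $0<\eta<1$, the expected number of nonzero $y\in\Lambda_W$ with $\|y\|_\infty\le\eta Q^\zeta$ is $O(\eta)$.

Sort the nonzero $y\in\ZZ^W$ of this size by their support $S$ and by the family $\cF$ of those $T\subseteq W$ such that $p_T$ divides $y_i$ for all $i\in T$. There are $O(1)$ pairs $(S,\cF)$. Counting nonzero multiples in each coordinate, the number of $y$ with a given pair is at most
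\[
(2\eta Q^\zeta)^{|S|}\prod_{T\in\cF,\ T\cap S\ne\varnothing}p_T^{-1}.
\]
For $T\notin\cF$, the congruence modulo $p_T$ is a nontrivial linear condition on the $s_i$ with $i\in T$. The residue of $s_i$ modulo $\prod_{i\in T\subseteq W}p_T$ takes each value with at most twice the uniform probability. By the Chinese remainder theorem, $y\in\Lambda_W$ has probability at most $2^u\prod_{T\subseteq W,\,T\notin\cF}p_T^{-1}$. At least $\frac{|S|}t\binom{u-1}{t-1}=|S|\zeta$ of the sets $T\subseteq W$ meet $S$. The product of the two bounds is therefore $O(\eta)$, which proves the claim.

All $s_i$ are prime to $b$ with probability $1-O(1/Q)$. For a small constant $\eta$, we can thus choose the $s_i$ prime to $b$ so that no $\Lambda_W$ has a nonzero vector of norm at most $\eta Q^\zeta$. Then $g_I=b_{[m]\setminus I}$ for all $I$. In particular $\gcd(b,w_1,\dots,w_m)=1$, and $\ZZ^W/\Lambda_W\cong\ZZ/b_W$.

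By Minkowski's second theorem, the product of the $u$ successive minima of $\Lambda_W$ is at most $b_W\asymp Q^{u\zeta}$. So each of them is $O(Q^\zeta)$. For some $M\asymp Q^\zeta$, the box $\{0,\dots,M\}^W$ therefore meets every coset of $\Lambda_W$, for every $W$. This says that $\delta_I=1$ for $|I|=k$. Finally, if $|J|=k-1$, then
\[
\delta_J\le\frac{(M+1)^{u+1}}{g_J}\ll Q^{(u+1)\zeta-\binom{u+1}t}=Q^{-N\gamma_m}\asymp b^{-\gamma_m}.\qedhere
\]
\end{proof}

To reach every large $V$, we need such integers $b$ in short intervals. We use the Dirichlet polynomial method familiar from the study of smooth numbers \cite{Bal}, with two standard estimates. The Vinogradov--Korobov zero-free region \cite[Chapter 8]{IK} gives, for fixed $B$,
\begin{equation}\label{eq:VK}
\sum_{p\le y}p^{-i\xi}\log p=\frac{y^{1-i\xi}}{1-i\xi}+O_B\big(y(\log y)^{-B}\big)\qquad(|\xi|\le y^B).
\end{equation}
The mean value theorem \cite[Theorem 9.1]{IK} bounds the integral of $|\sum_{n\le y}\alpha_nn^{-i\xi}|^2$ over any interval of length $H$ by $O((H+y)\sum|\alpha_n|^2)$.

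\begin{lemma}\label{lem:primes}
Fix $N\ge6$. For large $Y$ there are distinct primes $p_1,\dots,p_N\asymp Y^{1/N}$ with $p_1\cdots p_N=Y+O(Y^{2/3})$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\psi\ge0$ supported on $[-1,1]$ with $\psi(0)>0$, and let $\hat\psi(\xi)=\int\psi(v)e^{-i\xi v}dv$. Put $H=Y^{1/3}$ and $Y_l=Y^{1/N}e^{3l-3(N+1)/2}$ for $1\le l\le N$, so that $\prod Y_l=Y$. The sums
\[
D_l(\xi)=\sum_p\frac{\log p}p\,\psi\Big(\log\frac p{Y_l}\Big)\Big(\frac p{Y_l}\Big)^{-i\xi}
\]
are $O(1)$ and involve disjoint sets of primes. By Fourier inversion,
\begin{equation}\label{eq:fourier}
\frac1{2\pi}\int\hat\psi\Big(\frac\xi H\Big)\prod_lD_l(\xi)\,d\xi=H\sum_{p_1,\dots,p_N}\psi\Big(H\log\frac{p_1\cdots p_N}Y\Big)\prod_l\frac{\log p_l}{p_l}\psi\Big(\log\frac{p_l}{Y_l}\Big).
\end{equation}
It suffices to show that this is positive.

Let $j=\lceil N/3\rceil$, so that $2j\le N-1$ and $H\le Y^{j/N}$. The Dirichlet polynomial $D_l^j$ has length $O(Y^{j/N})$ and coefficients $O(Y^{-j/N}\log^jY)$. Since $|D_2\cdots D_N|\ll\sum_l|D_l|^{2j}$, the mean value theorem and the rapid decay of $\hat\psi$ give
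\[
\int|\hat\psi(\xi/H)|\,|D_2\cdots D_N|\,d\xi\ll(\log Y)^{2j}.
\]
By \eqref{eq:VK} and partial summation, $D_l(\xi)=\hat\psi(\xi)+O((\log Y)^{-2j-1})$ for $|\xi|\le Y$. The range $|\xi|>Y$ contributes $o(1)$. So replacing $D_1$ by $\hat\psi$ changes \eqref{eq:fourier} by $o(1)$. By dominated convergence, \eqref{eq:fourier} tends to $\frac1{2\pi}\int\hat\psi^N=\psi^{*N}(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For $m\le3$, take $A_{d,V-m}$. For $m\ge4$, apply Lemma~\ref{lem:primes} with $Y=V-CV^{1-\gamma_m}$, where $C$ is a large constant, and apply Lemma~\ref{lem:heights} to the resulting primes. Since $\gamma_m<1/3$, we have $b=V-(C+o(1))V^{1-\gamma_m}$. The bound $w_i\ll V^{1-\gamma_m}$ does not depend on $C$, so $\vol(A)=b+\sum w_i\le V$ for a suitable $C$. Lemma~\ref{lem:lower} gives the required rank.

The homogeneous matrix with columns $(1,0)$ and $(1,a_j)$ has the same volume as $A$. For generic $\beta_0$, its system with parameter $(\beta_0,\beta)$ has the same rank as $M_A(\beta)$ \cite[Theorem 6.1]{BFM}. This proves the second statement.
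\end{proof}

\end{document}
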